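\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{quest}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp bounds for centers of disks]{Sharp curvature and dimension bounds\\ for centers of disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

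\begin{abstract}
We show that in a Hadamard manifold of any dimension one can select a point,
continuously and equivariantly under isometries, from every compact contractible
submanifold that is concave in at most two directions. With no assumption on
curvature, every compact acyclic submanifold of $\R^n$, $n\le 8$, contains a point
fixed by all of its symmetries. Both bounds are optimal: for each $n\ge 9$ there is a
smooth $n$-disk in $\R^n$, concave in at most three directions, that contains no such
point. We also show that the fixed point free $A_5$-actions on the $6$-disk which
come from one fixed point actions on $S^6$ embed in an orthogonal representation of
dimension $15$, and in no smaller one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The centroid of a convex body lies inside the body, moves continuously with it, and
is fixed by its symmetries. Belegradek and Ghomi~\cite{BG} asked whether a point with
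these properties can be chosen in disks that are not convex. They found that it can in
low dimensions, and that in Euclidean spaces of some large unspecified dimension it
cannot. Here we determine how far one may depart from convexity before the choice
becomes impossible, and the first Euclidean dimension in which symmetry alone rules
it out.

Let $M$ be a Riemannian manifold with isometry group $G$, and let $\X(M)$ be the space
of its compact connected $C^1$ submanifolds, possibly with boundary, in the $C^1$
topology. Following~\cite{BG}, an \emph{equivariant center} on a $G$-invariant subset
of $\X(M)$ is a continuous $G$-map to $M$ that sends each $D$ to a point in the relative
interior of $D$. Write $G_D$ for the group of isometries that preserve $D$, and call a
point of $D$ \emph{symmetric} if $G_D$ fixes it. The values of an equivariant center are
symmetric points. Throughout the paper $M$ is a \emph{Hadamard manifold}, that is,
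complete, simply connected, and of nonpositive sectional curvature.

To measure the failure of convexity, let $D\in\X(M)$ be smooth, let $x\in D$, and let $S$
be the relative interior or the boundary of $D$, whichever contains $x$. An
\emph{outer normal} at $x$ is a vector $\nu\in T_xM$ such that $\langle\nu,w\rangle\le 0$
whenever $w$ is the initial velocity of a curve in $D$ starting at $x$. The
\emph{concavity} of $D$ is the largest number of positive eigenvalues of the forms
$\langle\II(\cdot,\cdot),\nu\rangle$ on $T_xS$, over all $x$ and $\nu$, where $\II$ is the
second fundamental form of $S$ in $M$. For a domain this is the largest number of
negative principal curvatures at a boundary point, with signs chosen so that balls are
positively curved. Our first result is the following:

\begin{thm}\label{thm:center}
For every Hadamard manifold $M$, the space of smooth contractible $D\in\X(M)$ of
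concavity at most $2$ admits an equivariant center. When $M=\R^n$, the center can be
chosen to be the centroid on those $D$ which are convex.
\end{thm}

There is no restriction on the dimension of $M$ or $D$. Convex sets have concavity $0$,
while all surfaces, and all submanifolds of a $3$-manifold, have concavity at most $2$.
A domain is called \emph{$3$-convex} if the sum of any three principal curvatures of its
boundary is nonnegative. Such a boundary has at most two negative principal curvatures
at each point, which gives:

\begin{cor}
The smooth compact contractible $3$-convex domains in a Hadamard manifold admit an
equivariant center.
\end{cor}

Next we drop the curvature assumption. Every smooth disk in $\R^4$ has a symmetric point
by~\cite{BG}. On the other hand, the alternating group $A_5$ acts smoothly on the
$6$-disk with no fixed point, see~\cite{BM}, so symmetric points can be missing in
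Riemannian $6$-manifolds. In Euclidean space they persist longer. Recall that a space is
\emph{acyclic} if it has the integral homology of a point.

\begin{thm}\label{thm:eight}
If $M$ is a Hadamard manifold of dimension at most $8$, then every acyclic $D\in\X(M)$
has a symmetric point in its relative interior.
\end{thm}

A single example shows that neither theorem can be improved.

\begin{thm}\label{thm:nine}
For every $n\ge 9$ there is a domain $D\subset\R^n$ of concavity at most $3$ which is
diffeomorphic to the closed $n$-disk and has no symmetric point. More precisely, $D$ is
preserved by an orthogonal action of $A_5$ that fixes no point of $D$.
\end{thm}

In particular, for Euclidean space we have:

\begin{cor}
All smoothly embedded closed disks in $\R^n$ have symmetric points if and only if
$n\le 8$. For $n\ge 9$, the smoothly embedded closed disks in $\R^n$ of concavity at most
$k$ admit an equivariant center if and only if $k\le 2$.
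\end{cor}

The Euclidean counterexamples in~\cite{BG} are obtained differently. One starts with a
smooth $A_5$-action on $S^6$ that has exactly one fixed point, removes a small invariant
open ball about that point, and embeds the remaining $6$-disk $\Delta$ equivariantly in
some $\R^r$. The optimal $r$ is left undetermined in~\cite[Section 1]{BG}. It does not
depend on the action:

\begin{prop}\label{prop:fifteen}
The least dimension of an orthogonal $A_5$-representation in which $\Delta$ embeds
smoothly and equivariantly is $15$.
\end{prop}

Let us describe the proofs and their sources. By the selection theorem of~\cite{BG},
Theorem~\ref{thm:center} follows once the set of symmetric points of each $D$ is known
to be contractible. A Morse theory argument, of the kind familiar from the study of
$p$-convex manifolds~\cite{Sha}, turns this into a question about $2$-complexes. The
answer then comes from three deep results: the theorem of Segev and
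Oliver--Segev~\cite{OS} on acyclic $2$-complexes, the fixed point theorem of Sadofschi
Costa and Piterman~\cite{SC,PSC}, and the solution of Howie's conjecture~\cite{How} in
the recent preprint~\cite{OAI}. Our other results do not use these three theorems.

The proof of Theorem~\ref{thm:eight} rests on the observation that a minimal
counterexample gives a representation with no fixed vectors in which every proper closed
subgroup has one. In dimension at most $8$ this forces the group to be finite and
solvable. All groups that remain have fixed points by Oliver's criterion~\cite{Oli},
apart from a family in dimension $8$. That family includes $A_4\times S_3$, which does
act on disks without fixed points, and to exclude it we use the geometry of the
representation. For Theorem~\ref{thm:nine} we show that the contractible $3$-complex of
Floyd and Richardson~\cite{FR} has an equivariant rectilinear embedding in $\R^9$, and we
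thicken it with control on curvature.

Theorem~\ref{thm:eight} concerns one submanifold at a time, and makes no claim about
continuous dependence in dimensions $5$ through $8$. Also the disks of
Theorem~\ref{thm:nine} have full dimension, and we leave the following open:

\begin{quest}
{\rm For $k=6,7,8$, what is the least $n$ such that $\R^n$ contains a smooth $k$-disk with
no symmetric point?}
\end{quest}

\section{Background on group actions}\label{sec:background}

Subgroups of Lie groups are assumed to be closed, and representations are real and
orthogonal. We write $H^0$ for the identity component of $H$, $X^H$ for its fixed point
set in $X$, $C_m$ for the cyclic group of order $m$, and $D_{2m}$ for the dihedral group of
order $2m$.

If $D\in\X(M)$, then $G_D$ is a compact Lie group. By Cartan's theorem it fixes a point
$o\in M$, and $\exp_o$ identifies its action on $M$ with a representation. The function
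$\dist(o,\cdot)^2$ is smooth, invariant, and has positive definite Hessian. The action on
$D$ is conjugate to a smooth one~\cite[Lemma 4.1]{BG}, so $D$ is a finite $H$-CW complex
for every $H\le G_D$, see~\cite{Ill}. If $D$ has a symmetric point, then it has one in its
relative interior~\cite[Lemma 4.2]{BG}. We shall use the main result of~\cite{BG}:

\begin{thm}[{\cite[Theorem 1.1]{BG}}]\label{thm:BG}
There is an equivariant center on the set of all $D\in\X(M)$ with $D^{G_D}$ contractible.
It may be required to extend an equivariant center given on a closed subset of $\X(M)$,
such as the centroid on the convex members of $\X(\R^n)$.
\end{thm}

The next lemma is a slight variation on the elementary half of Oliver's
theorem~\cite{Oli}. Here and below $p$ and $q$ are primes, not necessarily distinct.

\begin{lem}\label{lem:smith}
Let $H$ be a finite group and $X$ be a finite acyclic $H$-CW complex. Suppose that
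$P\lhd L\lhd H$, where $P$ is a $p$-group and $H/L$ is a $q$-group. If
$X^L=X^{\langle P,g\rangle}$ for some $g\in L$, then $X^H\ne\emptyset$.
\end{lem}
\begin{proof}
By Smith theory~\cite[Chapter III]{Bre} the finite complex $X^P$ is acyclic mod $p$, and
hence rationally acyclic. The Lefschetz formula for $g$ acting on $X^P$ gives
$\chi(X^L)=1$. So $\chi(X^H)\equiv\chi(X^L)=1$ mod $q$.
\end{proof}

As in~\cite{Oli}, let $\G$ be the class of finite groups $H$ that have such a series
$P\lhd L\lhd H$ with $L/P$ cyclic. For these groups the last hypothesis of
Lemma~\ref{lem:smith} is automatic. Let $\Phi(H)$ denote the Frattini subgroup, which is
the intersection of the maximal subgroups of $H$.

\begin{lem}\label{lem:frattini}
If $H$ is finite and $H/\Phi(H)\in\G$, then $H\in\G$.
\end{lem}
\begin{proof}
We use Gasch\"utz's theorem that a normal subgroup whose image in the Frattini quotient
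is nilpotent is itself nilpotent~\cite[Section A.9]{DH}. Let $p,q$ be the primes for
$H/\Phi(H)$, and let $L$ be the smallest normal subgroup of $H$ of $q$-power index. The
image of $L$ in $H/\Phi(H)$ has a normal Sylow $p$-subgroup with cyclic quotient. The
preimage of this subgroup in $L$ is normal in $H$ and nilpotent, so its Sylow
$p$-subgroup $P$ is normal in $H$.

Set $H'=H/P$ and $L'=L/P$. Since $\Phi(H)$ maps into $\Phi(H')$, the group
$L'/(L'\cap\Phi(H'))$ is cyclic. So $L'$ is nilpotent. It has no nontrivial quotient that
is a $q$-group, so its order is prime to $q$, and $H'=L'\rtimes Q$ for a $q$-group $Q$. By
Maschke's theorem the $Q$-module $L'/\Phi(L')$ is semisimple. Each maximal submodule,
together with $Q$, gives a maximal subgroup of $H'$, and therefore
$L'\cap\Phi(H')\le\Phi(L')$. Thus $L'/\Phi(L')$ is cyclic, and so is $L'$.
\end{proof}

Finally we combine the three results on $2$-complexes mentioned in the introduction.

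\begin{lem}\label{lem:two}
If $H$ is a finite group and $X$ is a finite contractible $H$-CW complex of dimension at
most $2$, then $X^H$ is contractible.
\end{lem}
\begin{proof}
Every action of a finite group on a finite contractible $2$-complex has a fixed
point~\cite[Theorem A]{SC},~\cite{PSC}. The fixed point set of a finite group on an
acyclic $2$-complex is empty or acyclic~\cite[Theorem 4.1]{OS}. So $X^H$ is acyclic, and
$H_2(X,X^H)=0$.

Extend $X^H$ by a maximal forest. Then $\pi_1(X)$ is obtained from $\pi_1(X^H)$ by adding
an unknown for each remaining edge and an equation for each remaining $2$-cell. The
exponent sum vectors of the equations are the relative cellular boundaries of the
$2$-cells, and they are linearly independent because $H_2(X,X^H)=0$. By~\cite{OAI}, a
finite system of equations with independent exponent sum vectors, over any group, has a
solution in some larger group. Hence $\pi_1(X^H)$ injects into $\pi_1(X)=1$.
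\end{proof}

\section{Proof of Theorem~\ref{thm:center}}\label{sec:center}

\begin{lem}\label{lem:morse}
Let $D\in\X(M)$ be smooth and of concavity at most $k$, and let $H\le G_D$. Then $D$ is
$H$-homotopy equivalent to a finite $H$-CW complex whose underlying space has dimension
at most $k$. Also $D$ has a handle decomposition with handles of index at most $k$.
\end{lem}
\begin{proof}
There is a smooth $H$-invariant function $f$ on $M$ with the following properties: its
Hessian is positive definite at the points of $D$, the critical orbits of
$f|_{\partial D}$ and $f|_D$ are nondegenerate, and $f|_D$ has no critical points on
$\partial D$. To find it, start with $\dist(o,\cdot)^2$ and make three $C^2$ small invariant
perturbations. The first makes the critical orbits on $\partial D$ nondegenerate, by
Wasserman's density theorem~\cite[Section 4]{Was}. The second adds a multiple of a
function that vanishes on $\partial D$ and has positive inward derivative there. The
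third uses the density theorem in the interior of $D$.

Call $x\in D$ \emph{essential} if $\nu=-\nabla f(x)$ is an outer normal. These are the
interior critical points of $f|_D$, and the critical points of $f|_{\partial D}$ at which
$f$ increases inward. By equivariant Morse theory~\cite[Section 4]{Was}, with the usual
modification at the boundary, the sublevel sets of $f|_D$ change only at the finitely
many essential orbits. Passing the orbit of $x$ attaches a handle whose core is
$H\times_{H_x}B$. Here $B$ is the unit ball in the negative eigenspace $E$ of the Hessian
of $f|_S$ at $x$, and $S$ is as in Section~\ref{sec:intro}.

This Hessian is nonpositive on $T_x(Hx)\oplus E$. For a nonzero vector $w$ in that space,
\[
0\ \ge\ \Hess(f|_S)(w,w)\ =\ \Hess f(w,w)-\langle\II(w,w),\nu\rangle,
\]
and so $\langle\II(w,w),\nu\rangle>0$. Hence each core has dimension at most $k$.
Equivariant triangulation~\cite{Ill} and cellular approximation give the first claim. The
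second is the case when $H$ is trivial.
\end{proof}

\begin{prop}\label{prop:contractible}
If $D\in\X(M)$ is smooth, contractible, and of concavity at most $2$, then $D^H$ is
contractible for every $H\le G_D$.
\end{prop}
\begin{proof}
For finite $H$ this follows from Lemmas~\ref{lem:morse} and~\ref{lem:two}. In general let
$X$ be the $H$-CW complex of Lemma~\ref{lem:morse}. We claim that $X^{H^0}=X^F$ for some
finite $F\le H^0$.

A finite cover of $H^0$ is the product of a torus $T$ and simply connected simple groups.
Since $T$ has finitely many isotropy subgroups in $X$, some finite subgroup of $T$ lies in
none of the proper ones, and so has the same fixed points as $T$. All orbits in $X$ have
dimension at most $2$. Thus a simple factor that acts nontrivially is $SU(2)$, and its
nontrivial orbits are $S^2$ or $\R P^2$. The binary icosahedral group fixes no point of
these orbits, so it has the same fixed points as $SU(2)$. The product of these finite
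groups maps onto the required $F$.

Now $X^{H^0}=X^F\simeq D^F$ is contractible by the finite case. It is a finite
$H/H^0$-CW complex of dimension at most $2$. By Lemma~\ref{lem:two} its fixed point set
$X^H\simeq D^H$ is contractible.
\end{proof}

Theorem~\ref{thm:center} follows from Proposition~\ref{prop:contractible} and
Theorem~\ref{thm:BG}.

\section{Proof of Theorem~\ref{thm:eight}}\label{sec:eight}

Call a representation $U$ of a compact Lie group $H$ \emph{marginal} if $U^H=0$, while
$U^L\ne0$ for every proper subgroup $L$ of $H$. In that case $U^N$ is a marginal
representation of $H/N$ for every $N\lhd H$.

\begin{lem}\label{lem:solvable}
A compact Lie group with a marginal representation of dimension at most $8$ is finite
and solvable.
\end{lem}
\begin{proof}
Let $U$ be such a representation of $H$. If $H^0$ is a nontrivial torus, then $H$ is the
closure of an increasing union of finite subgroups. One of them has the same fixed
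vectors as $H$, which is impossible.

So if the lemma fails, then $H^0$ is nonabelian, or $H$ is finite and not solvable. In the
first case divide by the center of $H^0$, and in the second by the lower term of a
nonabelian chief factor. We may then assume that $H$ has a normal subgroup
$N=S_1\times\dots\times S_m$, where the $S_i$ are simple groups with trivial center,
connected or finite, which $H$ permutes transitively.

Let $W$ be the orthogonal complement of $U^N$. A nontrivial complex representation of
$S_i$ has dimension at least $3$, so a tensor product of two of them does not fit in
$W\otimes\C$. Hence $W=W_1\oplus\dots\oplus W_m$, where $N$ acts on $W_i$ through $S_i$
and $W_i^{S_i}=0$. By Lemma~\ref{lem:simple} there is a proper nontrivial subgroup
$L_1<S_1$ with $W_1^{L_1}=0$ whose conjugacy class is preserved by all automorphisms of
$S_1$. Let $L_i<S_i$ be an $H$-conjugate of $L_1$, and set $L=L_1\times\dots\times L_m$.

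Every $H$-conjugate of $L$ is an $N$-conjugate, so the normalizer $K$ of $L$ in $H$
satisfies $H=NK$. Therefore $(U^N)^K=U^H=0$. Also $W^K\subset W^L=0$, and so $U^K=0$.
But $K\ne H$, since $L$ is not normal in $N$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:series}
Let $U$ be a faithful marginal representation of a finite solvable group $H$, with
$\dim U\le8$. Then there are $P\lhd L\lhd H$ and $g\in L$ such that $P$ and $H/L$ have
prime power order and $U^L=U^{\langle P,g\rangle}$.
\end{prop}
\begin{proof}
We may assume that $H\ne1$. The conclusion holds if $H\in\G$, so by
Lemma~\ref{lem:frattini} it holds if $\bar H=H/\Phi(H)$ is in $\G$.

Let $K_1,\dots,K_s$ represent the conjugacy classes of maximal subgroups of $H$. For each
$i$ choose an irreducible summand $U_i$ of $U$ in which $K_i$ fixes a nonzero vector, and
set $d_i=\dim U_i$. The $U_i$ are pairwise nonisomorphic. Indeed, if $i\ne j$, then
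$H=K_iK_j$ by Ore's theorem~\cite[Section A.16]{DH}. If $K_i$ and $K_j$ fixed nonzero
vectors $u$ and $v$ in $U_i$, then $\langle u,hv\rangle$ would be independent of $h\in H$,
and so equal to its average, which is zero. This is impossible because the vectors $hv$
span $U_i$. Hence
\begin{equation}\label{eq:sum}
d_1+\dots+d_s\le 8.
\end{equation}

Let $H_i$ be the permutation group that $H$ induces on $H/K_i$. Then $\bar H$ embeds in
$\prod H_i$. Being primitive and solvable, $H_i=E_i\rtimes B_i$, where $E_i$ is an
elementary abelian $p_i$-group and is the only minimal normal subgroup, and the point
stabilizer $B_i$ acts faithfully and irreducibly on $E_i$, see~\cite[Section A.15]{DH}. In
particular, $B_i$ has no nontrivial normal $p_i$-subgroup. Pulling back maximal subgroups
of $B_i$ to $H$, we see that
\begin{itemize}
\item[$(*)$] every primitive quotient of $B_i$ equals, as a quotient of $H$, some $H_j$
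with $j\ne i$.
\end{itemize}

Since $U_i$ is spanned by the orbit of a $K_i$-fixed vector, it is a representation of
$H_i$. That vector is not fixed by $H$, so $E_i$ acts nontrivially. Thus $H_i$ acts
faithfully and $U_i^{E_i}=0$. The group $B_i$ then acts faithfully on the set $\Omega_i$
of characters of $E_i$ that occur in $U_i\otimes\C$. If $p_i$ is odd, these come in
conjugate pairs and $d_i$ is even. If $p_i=2$, they are real, so $B_i$ is transitive on
$\Omega_i$ and $|\Omega_i|$ divides $d_i$; moreover $|\Omega_i|=1$ only if $d_i=1$. This
gives the following list.
\begin{itemize}
\item If $d_i=1$, then $H_i=C_2$.
\item If $d_i=2$, then $p_i$ is odd, and $H_i$ is $C_{p_i}$ or $D_{2p_i}$.
\item If $d_i=3$, then $p_i=2$, and $B_i$ is $C_3$ or $S_3$.
\item If $d_i=4$, then $p_i$ is odd, and $B_i$ is a nontrivial $2$-group.
\item If $d_i=5$, then $p_i=2$, and $C_5\le B_i\le C_5\rtimes C_4$.
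\end{itemize}
For $d_i=2,4$ we used that a transitive group of degree $2$ or $4$ has a nontrivial
normal $2$-subgroup, and that $B_i$ commutes with conjugation of characters.

Order the classes so that $d_1$ is the largest of the $d_i$. We go through its values
using \eqref{eq:sum} and $(*)$, and leave $d_1=3$ for last.

\emph{Case $d_1\le2$.} Then $\bar H$ has an abelian normal subgroup $O$ of odd order and
$2$-power index, contained in the product of those $E_i$ with $d_i=2$. If at most one
Sylow subgroup of $O$ is noncyclic, then $\bar H\in\G$. Otherwise $s=4$ and all $d_i=2$.
Then $\bar H$ has no subgroup of index $2$, so it equals $O$, which is the product of a
$p$-group and a $q$-group. Again $\bar H\in\G$.

\emph{Case $d_1=4$.} By $(*)$ some $d_j=1$. No $d_i$ is $3$, because by $(*)$ that would
also require a $2$. So the $d_i$ with $i>1$ are all $1$, except that one of them may be
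$2$. Thus $\bar H$ has an abelian normal subgroup of $2$-power index contained in the
product of $E_1$ and a cyclic group, and $\bar H\in\G$.

\emph{Case $d_1=5$.} By $(*)$ we have $B_1=H_j$ for some $j$, and $d_j\ge2$. There is room
for at most one further class, and it has $d_i=1$. So $\bar H\le H_1\times C_2$, and the
series $E_1\lhd E_1\rtimes C_5$ shows that $\bar H\in\G$.

\emph{Case $d_1\ge6$.} Either $d_j=1$ for all $j>1$, or $s=2$ and $d_2=2$. In the latter
case $H_2$ is cyclic by $(*)$. Either way there is a prime $q$ such that $H_j=C_q$ for all
$j>1$. By $(*)$ every maximal subgroup of $B_1$ has index $q$, so $B_1$ is a $q$-group.
Hence $\bar H$ is an extension of a $p_1$-group by a $q$-group, and lies in $\G$.

\emph{Case $d_1=3$.} Let $P$ be the kernel of the map from $\bar H$ to the product of the
$H_j$ with $d_j\le2$. If $d_i=3$, then $B_i$ is one of these $H_j$ by $(*)$, so $P$ projects
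into $E_i$. Thus $P$ is a $2$-group. As in the first case, $\bar H/P$ has an abelian normal
subgroup $O$ of odd order and $2$-power index, and now at most two $d_j$ equal $2$. So $O$
is cyclic or $C_p\times C_p$. If $O$ is cyclic, or if $\bar H/P=O$, then $\bar H\in\G$.

Otherwise, after reordering, $(d_1,\dots,d_s)=(3,2,2,1)$ and $O=E_2\times E_3$. Then
$U=U_1\oplus U_2\oplus U_3\oplus U_4$, and $H=\bar H$ because $U$ is faithful. The group
$H_1$ has no normal subgroup of odd order and $2$-power index, so it is not a quotient of
$H/P$. Hence $P$ projects onto $E_1$, and $U^P=U_2\oplus U_3\oplus U_4$. Let $L$ be the
preimage of $O$ in $H$, and choose $g\in L$ with nontrivial components in both $E_2$ and
$E_3$. Then $g$ rotates both planes $U_2$, $U_3$ nontrivially, and
$U^{\langle P,g\rangle}=U_4=U^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Identify $M$ with a representation $V$ of $G_D$, and suppose that $D$ has no symmetric
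point. Subgroups of a compact Lie group satisfy the descending chain condition, so there
is a minimal $H\le G_D$ with $D^H=\emptyset$. Let $U$ be the orthogonal complement of $V^H$.
It is a faithful representation of $H$. Every proper subgroup of $H$ fixes a point of $D$,
and this point has a nonzero component in $U$. So $U$ is marginal.

By Lemma~\ref{lem:solvable} the group $H$ is finite and solvable. Take $P$, $L$, $g$ from
Proposition~\ref{prop:series}. Then $V^L=V^{\langle P,g\rangle}$, and hence
$D^L=D^{\langle P,g\rangle}$. Lemma~\ref{lem:smith} gives $D^H\ne\emptyset$, a
contradiction. So $D$ has a symmetric point, and as noted in
Section~\ref{sec:background} it has one in its relative interior.
\end{proof}

\section{Proofs of Theorem~\ref{thm:nine} and Proposition~\ref{prop:fifteen}}\label{sec:nine}

We begin with a way to thicken a polyhedron while controlling concavity.

\begin{lem}\label{lem:thicken}
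Let $K\subset\R^n$ be a finite connected rectilinear simplicial complex of dimension $k$,
preserved by a finite group $H\le O(n)$. Then every neighborhood of $K$ contains an
$H$-invariant smooth compact domain of concavity at most $k$ that is homotopy equivalent
to $K$.
\end{lem}
\begin{proof}
First we assign, equivariantly, a compact convex set $Z_\sigma$ to each simplex $\sigma$,
so that a family of these sets has a common point exactly when the simplices form a chain
under inclusion. For a $j$-simplex $\sigma$, let $\sigma'$ be its image under the homothety
of ratio $\lambda_j<1$ about its barycenter, and let $Z_\sigma$ be the closed
$\e_j$-neighborhood of $\sigma'$. We choose $\lambda_j$ and $\e_j$ by induction on $j$ so
that:
\begin{itemize}
\item[(a)] for each chain $\sigma_0\subset\dots\subset\sigma_m=\sigma$, the interiors of
the $Z_{\sigma_i}$ have a common point in $\sigma'$;
\item[(b)] $Z_\sigma$ misses every simplex that does not contain $\sigma$, and every
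$Z_\tau$ with $\dim\tau\le j$ and $\tau\not\subset\sigma$.
\end{itemize}
By induction the interiors of $Z_{\sigma_0},\dots,Z_{\sigma_{m-1}}$ have a common point in
$\sigma$, so (a) holds for $\lambda_j$ close to $1$. The set $\sigma'$ is compact and lies
in the open simplex, so (b) then holds for small $\e_j$, by the inductive use of (b). The
nerve of $\{Z_\sigma\}$ is thus the barycentric subdivision of $K$.

Take $\delta>0$ such that the $3\delta$-neighborhoods of the $Z_\sigma$ have the same
nerve. We may assume that they lie in the given neighborhood of $K$. Convolve
$\dist(\cdot,Z_\sigma)-2\delta$ with a radial mollifier supported in the ball of radius
$\delta/2$. This gives smooth convex functions $\phi_\sigma$, permuted by $H$, such that
$\phi_\sigma<-\delta$ on $Z_\sigma$ and $\phi_\sigma>0$ outside its $3\delta$-neighborhood.
Let $\beta$ be a smooth function on $\R$ with $\beta=0$ on $[0,\infty)$ and $\beta'<0$ on
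$(-\infty,0)$. Fix $0<\e<\beta(-\delta)$, and set
\[
\psi=\sum_\sigma\beta\circ\phi_\sigma,\qquad D=\{\psi\ge\e\}.
\]

Call $\sigma$ \emph{active} at $x$ if $\phi_\sigma(x)<0$. The active simplices form a
chain. So there are at most $k+1$ of them, and their sets $Z_\sigma$ share a point $y$. If
$0<\psi(x)\le\e$, then $\phi_\sigma(x)>-\delta>\phi_\sigma(y)$ for each active $\sigma$.
Convexity gives $d\phi_\sigma(y-x)<0$ at $x$, whence $d\psi(y-x)>0$. Thus $\psi$ has no
critical values in $(0,\e]$. It follows that $D$ is a smooth invariant domain, and a
deformation retract of $\{\psi>0\}$. The latter is the union of the open convex sets
$\{\phi_\sigma<0\}$, so it is homotopy equivalent to $K$ by the nerve theorem.

At $x\in\partial D$ the vector $\nu=-\nabla\psi$ is an outer normal, and for
$w\in T_x\partial D$ we have
\[
\langle\II(w,w),\nu\rangle=\Hess\psi(w,w)
=\sum_\sigma\Big(\beta'(\phi_\sigma)\Hess\phi_\sigma(w,w)
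+\beta''(\phi_\sigma)\,d\phi_\sigma(w)^2\Big),
\]
where only active simplices contribute. This is nonpositive on the common kernel of the
active $d\phi_\sigma$, which is a subspace of $T_x\partial D$ of codimension at most $k$.
So $D$ has concavity at most $k$.
\end{proof}

\begin{rmk}
A finite simplicial $H$-complex embeds in the permutation representation on its vertices.
So by Lemma~\ref{lem:thicken}, Theorem~\ref{thm:center} implies the fixed point theorem
of~\cite{SC,PSC} that was used to prove it.
\end{rmk}

The group $A_5$ permutes the vertices of the complete graph on $\{1,\dots,5\}$. The orbit
of the pentagon $12345$ consists of six pentagons, each with stabilizer $D_{10}$. Filling
them with $2$-cells gives the $2$-skeleton $Y$ of the Poincar\'e dodecahedral space. It
is acyclic, and $A_5$ fixes no point of it, see~\cite{FR} and~\cite[Section I.8]{Bre}.

Let $a_1,\dots,a_5\in V_4=\R^4$ and $b_1,\dots,b_6\in V_5=\R^5$ be the vertices of regular
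simplices centered at the origin. Let $A_5$ permute the $a_i$ as it does the vertices of the
graph, and the $b_l$ as it does the pentagons. This makes $V_4$ and $V_5$ the irreducible
representations of dimensions $4$ and $5$. In $V=V_4\oplus V_5$ consider the triangles
$a_ia_jb_l$, where $ij$ is an edge of the $l$th pentagon. They are faces of the convex hull
of the eleven points, and their union is an equivariant copy of $Y$, which we also denote
by $Y$. An invariant triangulation of $Y$ with eleven vertices appears in~\cite{Lut}.

\begin{lem}\label{lem:join}
For almost every $v\in V$, the union $K$ of the cones over $Y$ with apices $hv$, $h\in A_5$,
is an embedded copy of the join of $Y$ with a set of $60$ points.
\end{lem}
\begin{proof}
By equivariance it is enough to show that, for almost every $v$, an equation
\[
sv+(1-s)y=t\,hv+(1-t)y',\qquad s,t\in[0,1],\quad y,y'\in Y,\quad h\in A_5,
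\]
forces $s=t$, and also forces $h=1$ unless $s=t=0$. Such an equation implies that
$(s-th)v\in\Lambda$, where $\Lambda$ is the linear span of two triangles of $Y$. There are
finitely many such $\Lambda$, each of dimension at most $6$.

If $s\ne t$, then $s-th$ is invertible because $h$ is orthogonal. So $v$ lies in the union
of the subspaces $(s-th)^{-1}\Lambda$. These depend only on the ratio $s:t$, so their union
has dimension at most $7$ and measure zero.

If $s=t\ne0$ and $h\ne1$, then $(1-h)v\in\Lambda$. This confines $v$ to a proper subspace
provided that $(1-h)V_5\not\subset\Lambda$. The projection of $\Lambda$ to $V_5$ is spanned
by at most two of the $b_l$. The space $(1-h)V_5$ has dimension $4$ if $h$ has order $3$ or
$5$, and dimension $2$ if $h$ has order $2$. So containment would make $h$ an involution
whose $(-1)$-eigenspace contains some $b_l$. But $hb_l\ne-b_l$.
\end{proof}

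\begin{proof}[Proof of Theorem~\ref{thm:nine}]
Let $A_5$ act on $\R^n=V\oplus\R^{n-9}$, trivially on the second summand, and let $K$ be as
in Lemma~\ref{lem:join}. This is the complex of~\cite{FR}. It is homotopy equivalent to a
wedge of suspensions of the acyclic complex $Y$, so it is contractible. It has dimension
$3$ and contains no fixed point of $A_5$. Lemma~\ref{lem:thicken} gives an invariant
contractible domain $D$ of concavity at most $3$ that is disjoint from the fixed subspace.

By Lemma~\ref{lem:morse}, $D$ is built from handles of index at most $3$. Dually, it is
obtained from a collar of $\partial D$ by attaching handles of index at least $6$, so
$\partial D$ is simply connected. By the $h$-cobordism theorem~\cite[Section 9]{Mil}, $D$ is
diffeomorphic to the $n$-disk.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fifteen}]
The nontrivial irreducible representations of $A_5$ are $V_4$, $V_5$, and two of dimension
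$3$. Among them, only $V_4$ has a nonzero vector fixed by $A_4$, only $V_5$ has one fixed by
$D_{10}$, and only the $3$-dimensional ones contain the sign character of $D_{10}$, once
each.

The tangent representation $W$ at the fixed point in $S^6$ has no trivial summand, so it is
a sum of two $3$-dimensional irreducibles. If $C<A_5$ has prime order, then $\dim W^C=2$.
By Smith theory $(S^6)^C$ is a $2$-sphere, and $\Delta^C$ is a $2$-disk. The quotient of the
normalizer of $C$ by $C$ has order $2$ and acts on $W^C$ by $-1$, so it acts on $\Delta^C$
as a half-turn. Hence each subgroup $C_2\times C_2$, $S_3$, or $D_{10}$ fixes exactly one
point of $\Delta$, and in the first case that point is fixed by the normalizer $A_4$. Call
these points \emph{special}. The singular set of $\Delta$, that is, the set of points with
nontrivial isotropy, is the union of the disks $\Delta^C$, which meet only at special
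points. The tangent representation at a special point is the restriction of $W$, as one
sees by comparing characters along the spheres $(S^6)^C$.

Suppose that $\Delta$ embeds equivariantly in a representation. The points with isotropy
$A_4$ and $D_{10}$ show that this representation contains $V_4$ and $V_5$. The tangent space
at the second point contains the sign character of $D_{10}$ twice, so there are also two
$3$-dimensional summands. The dimension is therefore at least $15$.

For the converse we embed $\Delta$ in $R=W\oplus V$. The fixed subspaces of $R$ have the
following dimensions:
\[
\begin{array}{c|ccccccc}
L&C_2&C_3&C_5&C_2\times C_2&S_3&D_{10}&A_4\\ \hline
\dim R^L&7&5&3&3&2&1&1
\end{array}
\]
Assign to each special point $z$, equivariantly, a nonzero vector $u_z\in V$ fixed by the
isotropy group of $z$. Identify a neighborhood of $z$ with a small ball in $W$, and embed
it by $w\mapsto(w,u_z)$.

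Next extend this map to equivariant embeddings $\Delta^C\to R^C$ that preserve isotropy
groups. For $C=C_5$, identify $\Delta^C$ with an invariant disk in $W^C\times\{u_z\}$. For
$C=C_2$ or $C_3$ use general position: the half-turn is free away from its special point,
$\dim R^C\ge5$, and the points of $R^C$ with larger isotropy have codimension at least $3$.

The space of $C$-equivariant linear injections $W/W^C\to R/R^C$ is a product of Stiefel
manifolds. It is simply connected, because the multiplicity of each irreducible summand
in the target exceeds that in the source by at least $2$. So the normal derivatives
given near the special points extend equivariantly over the disks $\Delta^C$. We obtain an
equivariant embedding of a neighborhood of the singular set of $\Delta$.

On the rest of $\Delta$ the action is free, and we extend the map equivariantly and in
general position. The singular set of $R$ has dimension $7$. Since $6+7<15$, the free part
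of $\Delta$ misses it, and since $2\cdot6<15$, the extension is an embedding.
\end{proof}

\appendix
\section{Small Representations of Simple Groups}

This appendix proves the fact about simple groups used in Lemma~\ref{lem:solvable}.

\begin{lem}\label{lem:simple}
Let $S$ be a nonabelian finite simple group, or a compact connected simple Lie group with
trivial center. Let $W$ be a representation of $S$ with $W^S=0$ and $\dim W\le8$. Then
there is a proper nontrivial subgroup $L<S$ with $W^L=0$ whose conjugacy class is preserved
by all automorphisms of $S$.
\end{lem}
\begin{proof}
We take for $L$ the normalizer of a maximal torus, an icosahedral subgroup of $SO(3)$, or
the normalizer of a nontrivial Sylow subgroup. Each is proper and nontrivial, with an
invariant conjugacy class. If $W=0$, any such choice will do, so assume that $W\ne0$.

Let $S$ be connected. If $S=SO(3)$, then $W$ is a sum of spaces of spherical harmonics of
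degrees $1$, $2$, $3$, and the icosahedral group fixes none of these harmonics. Otherwise
$W$ is the standard representation of $SO(5)$, $SO(7)$, or $G_2$, or the adjoint
representation of $PSU(3)$. In each case the Weyl group fixes no nonzero vector of weight
zero, so the normalizer of a maximal torus works.

Let $S$ be finite. By the tables of low-dimensional representations~\cite{HM,Atlas}, the
simple groups with a nontrivial real representation of dimension at most $8$ are
\[
PSL_2(q)\ \ (q=5,7,8,9,13),\quad PSU_3(3),\quad A_7,\ A_8,\ A_9,\quad PSU_4(2),\quad Sp_6(2).
\]

For $PSL_2(q)$ and $PSU_3(3)$, a Borel subgroup is a Sylow normalizer, and the action on
its cosets is doubly transitive. So the only nontrivial irreducible representation in
which it fixes a vector is the Steinberg representation, of dimension $q$ or $27$
respectively. We are done unless $W$ contains that representation, and then $q=5,7,8$. For
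these $q$ let $L$ be the normalizer of a Sylow $p$-subgroup with $p=2,2,3$, so that $L$ is
$A_4$, $D_8$, $D_{18}$ respectively. It is transitive on the projective line, and hence
fixes no nonzero vector in the Steinberg representation. A further summand is possible only
for $q=5$. It then has dimension $3$, and $A_4$ acts on it irreducibly.

For $A_m$ with $m=7,8,9$, the representation $W$ is the nontrivial summand of the
permutation representation on $m$ points. Since $m$ is a prime power, a Sylow subgroup is
transitive on these points and fixes no nonzero vector of $W$.

Finally, $PSU_4(2)$ and $Sp_6(2)$ are the rotation subgroups of the Weyl groups of $E_6$ and
$E_7$, and $W$ is the reflection representation. The root subsystem $3A_2\subset E_6$ gives
an element of order $3$ with no nonzero fixed vector. The subsystem $7A_1\subset E_7$ gives
the $2$-group of even sign changes, which has none either. So a Sylow $3$-subgroup in the
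first case, and a Sylow $2$-subgroup in the second, fixes no nonzero vector of $W$.
\end{proof}

\end{document}
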